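# Finite quotients of generalized Bestvina–Brady groups

Claude

*Autonomous unpublished manuscript*

Fix a finite connected flag complex $L$. Write $A_L$ for the right-angled Artin group generated by the vertices of $L$, and $BB_L$ for the kernel of the map $A_L\to\mathbb Z$ that sends each vertex to 1. Dicks and Leary showed that $BB_L$ is generated by the directed edges of $L$, with a defining relator $e_1^k\cdots e_l^k$ for each closed edge path $(e_1,\dots,e_l)$ and each integer $k$ [6]. Leary obtained new groups by discarding some of these relators [9]. Given a connected regular covering $M\to L$ with deck group $Q$, and a set $S$ of integers containing 0, the group $G_L^M(S)$ keeps a relator only when $k\in S$ or the path lifts to a closed path in $M$. (Arbitrary $S$ are treated below.) Thus $S=\mathbb Z$ gives back $BB_L$, while the universal covering of a square gives $\langle a,b,c,d\mid a^kb^kc^kd^k,\ k\in S\rangle$. If $L$ and $M$ are acyclic then every $G_L^M(S)$ is of type $FP$, and this is how Leary found uncountably many such groups.

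Leary and Vankov studied the finite quotients of these groups [10]. Call $S$ *periodic* if $S+n=S$ for some $n>0$. They found necessary conditions for virtual torsion-freeness and for residual finiteness, and made three conjectures.

* (A) If $Q$ is virtually torsion-free and $S$ is periodic, then $G_L^M(S)$ is virtually torsion-free.
* (B) If $Q$ is residually finite and $S$ is closed in the profinite topology on $\mathbb Z$, then $G_L^M(S)$ is residually finite.
* (C) If $Q$ is finite and $S$ has period $n$, then the CAT(0) cubical group $G_L^M(S)\rtimes n\mathbb Z$ is virtually special.

They related the conjectures to one another and proved many cases, notably for coverings of sufficiently subdivided graphs. Vankov had earlier treated some coverings of a circle [13], and the general case is still posed as a problem in his recent preprint [14].

We prove all three conjectures, for a larger class of groups in which the covering may vary arbitrarily with $k$. In Proposition 2 we use the presentation from [6], where it is verified by enlarging the group of edges until it contains the vertices. We likewise pass to a larger group, in which each long relator collapses to a conjugate of a deck transformation. In Theorem 1 we build permutation representations of that group one vertex at a time. Theorem 4 proves (C), and Theorem 5 determines the largest residually finite quotient of each of our groups. Conjectures (A) and (B) follow in Corollary 6. As applications we obtain continuum many residually finite groups of type $FP$, and continuum many residually finite Poincaré duality groups in each dimension at least four.

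**Definition.** Let $\tilde L$ be the universal covering of $L$, with deck group $\Pi$. Like every covering of a flag complex, it is flag. Write $\bar v$ for the image in $L$ of a vertex $v$ of $\tilde L$. Put
$$E=A_{\tilde L}\rtimes\Pi,\qquad gvg^{-1}={}^gv,$$
where ${}^gv$ is the translate of $v$ by $g\in\Pi$. Let $f\colon E\to\mathbb Z$ send each vertex to 1 and $\Pi$ to 0, and let $E_n=f^{-1}(n\mathbb Z)$.

A *branching sequence* is a sequence $N=(N_k)_{k\in\mathbb Z}$ of normal subgroups of $\Pi$. It has *finite type* if it is periodic and each $N_k$ has finite index. Write $N\le N'$ if $N_k\le N'_k$ for all $k$. Let $R(N)$ be the subgroup of $E$ generated by the subgroups $yN_{f(y)}y^{-1}$ for $y\in E$. It is normal in $E_0$, and it is normal in $E_n$ if $N$ has period $n$. Set
$$G(N)=E_0/R(N).$$
The group $G_L^M(S)$ is $G(N)$ for the sequence with $N_k=\Pi$ when $k\in S$ and $N_k=\pi_1(M)$ otherwise. Proposition 2 shows that this agrees with the description above.

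For a simplex $\sigma$ of $\tilde L$, let $C_\sigma$ be the subgroup of $E$ generated by the vertices of the link of $\sigma$. That link maps isomorphically onto a full subcomplex of $L$. Hence there is a retraction
$$\lambda_\sigma\colon E\to C_\sigma$$
which kills $\Pi$, sends a vertex $u$ to the vertex of the link lying over $\bar u$ if there is one, and kills $u$ otherwise. It factors through the natural map $E\to A_L$.

**Theorem 1.** *Let $n\ge0$, and suppose that $N_{k+n}=N_k$ for all $k$. There is a non-empty right $E$-set $\Omega$ with a function $d\colon\Omega\to\mathbb Z/n\mathbb Z$ such that, for all $\omega\in\Omega$ and $y\in E$,*

*(i) $d(\omega y)=d(\omega)+f(y)$;*

*(ii) the stabilizer of $\omega$ in $\Pi$ is $N_{d(\omega)}$.*

*If $n>0$ and each $N_k$ has finite index, then $\Omega$ may be taken to be finite.*

*Proof.* For a full subcomplex $K$ of $L$, let $\tilde K$ be its preimage in $\tilde L$, and let $E_K=A_{\tilde K}\rtimes\Pi$. By induction on the number of vertices of $K$, we construct an $E_K$-set satisfying (i) and (ii), together with a permutation $\tau$ of it that increases $d$ by 1.

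When $K$ is empty, take
$$\Omega=\mathbb Z/n\mathbb Z\times\prod_{j\in\mathbb Z/n\mathbb Z}\Pi/N_j .$$
Let $d$ be the first coordinate, and let $\tau$ add 1 to that coordinate. An element $g\in\Pi$ acts on $(k,(x_j))$ by replacing $x_k$ with $x_kg$ and changing nothing else.

Now suppose that $\Omega$, $d$ and $\tau$ have been found for $K$. Let $K'$ be the full subcomplex spanned by $K$ and one more vertex $\bar b$. Choose a lift $b$, and let $W$ be the set of vertices of $\tilde K$ adjacent to $b$. The group $\Pi$ permutes the lifts of $\bar b$ freely and transitively, and no two of them are adjacent. Eliminating the generators ${}^gb=gbg^{-1}$ for $g\ne1$ therefore gives
$$E_{K'}=\langle E_K,\ b\mid bw=wb\ \text{ for } w\in W\rangle .$$
The retraction $\lambda_b$ maps $E_K$ into itself, kills $\Pi$ and fixes each $w\in W$.

Let $P$ be the group of those permutations of $\Omega$ that change $d$ by a constant, composed from left to right. Let $q\colon E_K\to P$ be the given action. On $\Omega'=\Omega\times P$ define $d(\omega,p)=d(\omega)$ and
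$$(\omega,p)\,y=\bigl(\omega y,\ p\cdot q\lambda_b(y)\bigr)\quad(y\in E_K),\qquad\qquad(\omega,p)\,b=(\omega p^{-1}\tau p,\ p).$$
The first formula is an action of $E_K$. The second is a permutation that increases $d$ by 1, and it serves as the new $\tau$. For $w\in W$, writing $w$ also for $q(w)$, we have
$$(\omega,p)\,wb=(\omega w,\ pw)\,b=(\omega p^{-1}\tau pw,\ pw)=(\omega,p)\,bw .$$
So $E_{K'}$ acts on $\Omega'$, and (i) holds. Condition (ii) is inherited from $\Omega$, because $\Pi$ acts trivially on the second coordinate.

Under the final hypothesis of the theorem the initial set is finite, and each step preserves finiteness. $\square$

Let $\Lambda$ be the stabilizer in $E$ of a point $\omega$ with $d(\omega)=0$. Then $\Lambda\le E_n$. Applying (ii) to the points $\omega y$ gives
$$\Lambda\cap y\Pi y^{-1}=yN_{f(y)}y^{-1}\quad\text{for all } y\in E.\tag{1}$$
In particular $R(N)\le\Lambda$. Since $n=0$ is always allowed, (1) holds with $R(N)$ in place of $\Lambda$, for every branching sequence.

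Fix a vertex $a$ of $\tilde L$. Then $R(N)$ is the normal closure in $E_0$ of the subgroups $a^kN_ka^{-k}$.

**Proposition 2.** *(a) If $N_0=\Pi$, then $G(N)$ is presented by the directed edges of $L$, with a relator $e_1^k\cdots e_l^k$ for each $k$ and each closed edge path whose conjugacy class in $\Pi$ lies in $N_k$.*

*(b) Let $\theta$ be a homomorphism from $G(N)$ to a finite group, and put $N'_k=\{g\in\Pi:\theta(a^kga^{-k})=1\}$. Then $N'$ has finite type, $N\le N'$, and $\theta$ factors through $G(N')$.*

*Proof.* The presentation of [6, Theorem 1] is valid for $BB_{\tilde L}$, because $\tilde L$ is an increasing union of finite connected full subcomplexes. In it, the edge from $u$ to $v$ represents $uv^{-1}$. If $(e_1,\dots,e_l)$ is a path in $\tilde L$ from $a$ to ${}^ga$, then $e_1^k\cdots e_l^k=a^k({}^ga)^{-k}$, and so
$$a^kga^{-k}=e_1^k\cdots e_l^k\,g.\tag{2}$$

We have $E_0=BB_{\tilde L}\rtimes\Pi$, where $\Pi$ permutes the edge generators. Killing $\Pi$ leaves one generator for each directed edge of $L$, and the relators given by null-homotopic paths. By (2), killing $a^kN_ka^{-k}$ then adds the $k$th relators of the loops at $\bar a$ that represent elements of $N_k$. Loops at other vertices give conjugates of these relators. This proves (a).

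For (b), each $N'_k$ is the kernel of a map from $\Pi$ to a finite group, and it contains $N_k$. By (2), the element $\theta(a^kga^{-k})$ depends only on $g$ and on $k$ modulo the order of the finite group. Hence $N'$ is periodic. By definition $\theta$ kills the normal generators of $R(N')$. $\square$

Conjugation by $a$ shifts branching sequences, so any non-empty $S$ may be translated to contain 0. For empty $S$ our definition gives $BB_M\rtimes Q$. Thus we have the groups of [9] and [10] in all cases.

**Definition.** Let $\tilde X$ be the universal covering of the Salvetti complex of $A_{\tilde L}$. It is a finite-dimensional CAT(0) cube complex with vertex set $A_{\tilde L}=E/\Pi$. The group $E$ acts on it, with quotient the Salvetti complex of $A_L$. The function $f$ extends to a height function on $\tilde X$ that is affine on each cube. Put $X(N)=R(N)\backslash\tilde X$.

Let $O(L)$ be the vertex link of the Salvetti complex of $A_L$. It is a flag complex with two vertices $\bar v^{\pm1}$ for each vertex $\bar v$ of $L$.

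**Proposition 3.** *The complex $X(N)$ is a CAT(0) cube complex, and $G(N)$ acts freely on the complement of its vertices. A vertex of height $k$ has stabilizer $\Pi/N_k$, and its link is a regular covering of $O(L)$ with this deck group. Its ascending and descending links are copies of $N_k\backslash\tilde L$.*

*Proof.* An element of $E$ that preserves a cube of positive dimension fixes the lowest vertex of the cube. It is then conjugate to a deck transformation that preserves a simplex of $\tilde L$, and so it is trivial. Thus $X(N)$ is a cube complex and the action is free away from the vertices.

The stabilizer in $E$ of the vertex $y\Pi$ is $y\Pi y^{-1}$. The link of this vertex is $O(\tilde L)$, and its ascending and descending links are copies of $\tilde L$. The statements about stabilizers and links in $X(N)$ now follow from (1) for $R(N)$. In particular, all links are flag.

Choose a vertex $z$ of $\tilde X$. Projecting an edge path from $z$ to $rz$ defines a surjection $R(N)\to\pi_1X(N)$. If $r$ fixes a vertex $z'$ and $\alpha$ is a path from $z$ to $z'$, then $\alpha$ followed by the reverse of $r\alpha$ projects to a null-homotopic loop. Such elements $r$ generate $R(N)$, so $X(N)$ is simply connected. Gromov's link condition [4, II.5.20] completes the proof. $\square$

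For $G_L^M(S)$, this is the branched covering constructed in [9] and used in [10].

In a cube complex, *parallelism* is the equivalence relation on directed edges generated by being opposite sides of a square. A non-positively curved cube complex is *special* if the following hold.

* Its hyperplanes are two-sided and do not cross themselves.
* Distinct directed edges with the same initial vertex are never parallel.
* Two directed edges with the same initial vertex form a corner of a square whenever their hyperplanes cross.

The fundamental group of a compact special complex embeds in a finitely generated right-angled Artin group [7], and such a group is linear over $\mathbb Z$ [8].

**Theorem 4.** *Suppose that $N$ has finite type, with period $n>0$. Then the group $E_n/R(N)\cong G(N)\rtimes n\mathbb Z$ has a subgroup of finite index that acts freely on $X(N)$ with compact special quotient. In particular it is linear over $\mathbb Z$, residually finite and virtually torsion-free.*

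*Proof.* Take a finite set $\Omega$ as in Theorem 1, and let $q\colon E\to P$ be the action, with $P$ the symmetric group of $\Omega$. There are only finitely many homomorphisms $A_L\to P$. Let $B$ be the quotient of $A_L$ by the intersection of their kernels. Let $E$ act diagonally on the finite set $\Omega'=\Omega\times B$, by right multiplication on $B$. Since $\Pi$ acts trivially on $B$, the set $\Omega'$ again satisfies (i) and (ii).

We claim that if $v$ and $w$ are equal or adjacent vertices of $\tilde L$, then for all $\omega\in\Omega'$ and $g\in\Pi$,
$$\omega g\in\omega\,C_vC_w\quad\Longrightarrow\quad\omega g=\omega.\tag{3}$$
Let $\sigma=\{v,w\}$. We first check that $\lambda_v$ and $\lambda_\sigma$ agree on $C_w$. This is clear if $v=w$. Otherwise, let $u$ be adjacent to $w$. If $\bar u$ is not adjacent to $\bar v$, both maps kill $u$. If it is, then $\bar u,\bar v,\bar w$ span a triangle, whose lift at $w$ is $\{u,v,w\}$, and both maps fix $u$. In the same way $\lambda_w$ and $\lambda_\sigma$ agree on $C_v$.

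Now let $y=cc'$ with $c\in C_v$ and $c'\in C_w$. We have $\lambda_v(y)=c\,\lambda_\sigma(c')$ and $\lambda_w(y)=\lambda_\sigma(c)\,c'$. Hence
$$y=\lambda_v(y)\,\lambda_\sigma(y)^{-1}\,\lambda_w(y).$$
Suppose that $\omega g=\omega y$. Comparing second coordinates shows that $y$ has trivial image in $B$. The maps $q\lambda_v$, $q\lambda_\sigma$ and $q\lambda_w$ factor through $A_L$, hence through $B$, so each of them kills $y$. The displayed formula gives $q(y)=1$. Thus $y$ acts trivially on $\Omega'$, which proves (3).

Let $\Lambda$ be the stabilizer of a point of $\Omega'$ with $d=0$, and identify the orbit of that point with $\Lambda\backslash E$. By (1), the subgroup $\Lambda/R(N)$ of $E_n/R(N)$ acts freely on $X(N)$. It has finite index, and the quotient $Y=\Lambda\backslash\tilde X$ is compact and non-positively curved. It remains to show that $Y$ is special.

Label each directed edge of $Y$ by its image $\bar v^{\epsilon}$ in the Salvetti complex of $A_L$, where $\epsilon=\pm1$. Parallel edges have the same label, and the two edges at a corner of a square are labelled by distinct adjacent vertices of $L$. So hyperplanes are two-sided and do not cross themselves.

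Fix a vertex $v$ of $\tilde L$ and a sign $\epsilon$. The group $E$ acts freely and transitively on the directed edges of $\tilde X$ with label $\bar v^\epsilon$. The directed edges of $Y$ with this label therefore correspond bijectively to the points $\omega=\Lambda y$ of $\Lambda\backslash E$. We write $[\omega,v^\epsilon]$ for the image of the edge from $y\Pi$ to $yv^\epsilon\Pi$. Its initial vertex is the orbit $\omega\Pi$. The edges opposite to it in squares are the $[\omega u^{\pm1},v^\epsilon]$ with $u$ adjacent to $v$. Hence $[\omega,v^\epsilon]$ and $[\omega',v^\epsilon]$ are parallel if and only if $\omega'\in\omega C_v$.

Two parallel edges with the same initial vertex have the form $[\omega,v^\epsilon]$ and $[\omega g,v^\epsilon]$, where $g\in\Pi$ and $\omega g\in\omega C_v$. By (3) they coincide.

Finally, take two directed edges with the same initial vertex whose hyperplanes cross. Their labels are $\bar v^\epsilon$ and $\bar w^\delta$ with $\bar v$ adjacent to $\bar w$, and we choose adjacent lifts $v$ and $w$. The edges are then $[\omega,v^\epsilon]$ and $[\omega g,w^\delta]$ for some $\omega$ and some $g\in\Pi$. A square in which the hyperplanes cross has a corner with labels $\bar v^\epsilon$ and $\bar w^\delta$. Since $\Pi$ is transitive on the lifts of the edge $\bar v\bar w$, this corner is formed by $[\omega',v^\epsilon]$ and $[\omega',w^\delta]$ for some $\omega'$. Then $\omega'\in\omega C_v\cap\omega gC_w$, so $\omega g\in\omega C_vC_w$. By (3) we have $\omega g=\omega$, and the two given edges form a corner of a square. $\square$

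**Definition.** For a branching sequence $N$, let $N^*$ be the termwise intersection of all sequences $N'\ge N$ of finite type.

**Theorem 5.** *(a) The largest residually finite quotient of $G(N)$ is $G(N^*)$. The group $G(N)$ is residually finite if and only if $N=N^*$.*

*(b) The group $G(N)$ is virtually torsion-free if and only if there is a sequence $N'\ge N$ of finite type with every $N'_k/N_k$ torsion-free.*

*Proof.* (a) By Proposition 2(b), every map from $G(N)$ to a finite group factors through $G(N^*)$. By (1), the map $G(N)\to G(N^*)$ is injective only when $N=N^*$. Since $N^{**}=N^*$, it remains to show that $G(N)$ is residually finite when $N=N^*$.

Let $1\ne\gamma\in G(N)$, and let $x$ be the midpoint of an edge of $X(N)$, so that $\gamma x\ne x$. The geodesic from $x$ to $\gamma x$ passes through finitely many vertices. At one of these, of height $k$ say, it determines two points $\xi,\eta$ of the link at distance at least $\pi$. The link is a covering of the finite complex $O(L)$ with deck group $\Pi/N_k$. So only finitely many $h\in\Pi/N_k$ move $\eta$ to within distance less than $\pi$ of $\xi$, and none of them is trivial.

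Sequences of finite type are closed under finite intersections, and $N=N^*$. We can therefore choose $N'\ge N$ of finite type so that, at each vertex of the geodesic, $N'_k/N_k$ contains none of these elements $h$. The map $X(N)\to X(N')$ is a local isometry away from the vertices. On the link of a vertex of height $k$ it is the quotient by $N'_k/N_k$. Thus the images of $\xi$ and $\eta$ are still at distance at least $\pi$, and our geodesic maps to a local geodesic.

A local geodesic in a CAT(0) space is a geodesic [4, II.1.4], so its endpoints are distinct. Hence $\gamma$ survives in $G(N')$, which is residually finite by Theorem 4.

(b) Suppose that $\theta$ is a map to a finite group with torsion-free kernel, and define $N'$ as in Proposition 2(b). By (1), each $N'_k/N_k$ embeds in the kernel of $\theta$, so it is torsion-free.

Conversely, given $N'$, Theorem 4 provides a torsion-free subgroup of finite index in $G(N')$. Let $\gamma$ be an element of finite order in its preimage in $G(N)$. Then $\gamma$ has trivial image in $G(N')$. It also fixes a point of $X(N)$ [4, II.2.8], so by Proposition 3 it lies in a vertex stabilizer $\Pi/N_k$. By (1) for $R(N')$ it lies in $N'_k/N_k$, and so it is trivial. $\square$

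**Corollary 6.** *Conjectures (A), (B) and (C) hold. More precisely:*

*(a) $G_L^M(S)$ is virtually torsion-free if and only if $S=\mathbb Z$, or $Q$ is torsion-free, or $Q$ is virtually torsion-free and $S$ is periodic.*

*(b) $G_L^M(S)$ is residually finite if and only if $S=\mathbb Z$, or $Q$ is trivial, or $Q$ is residually finite and $S$ is profinitely closed.*

*Proof.* Conjecture (C) is a case of Theorem 4. Put $J=\pi_1(M)$, so that $Q=\Pi/J$.

(a) If $S=\mathbb Z$ or $Q$ is torsion-free, apply Theorem 5(b) with $N'_k=\Pi$ for all $k$. If $S$ is periodic and $U/J$ is a torsion-free normal subgroup of finite index in $Q$, take $N'_k=\Pi$ on $S$ and $N'_k=U$ elsewhere. Conversely, suppose that $S\neq\mathbb Z$, that $Q$ has torsion, and that $N'$ is as in Theorem 5(b). For $k\notin S$, the group $N'_k/J$ is a torsion-free subgroup of finite index in $Q$, and hence a proper subgroup. So $Q$ is virtually torsion-free, and $S=\{k:N'_k=\Pi\}$ is periodic.

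(b) If $k$ is in the closure of $S$, then every progression $k+n\mathbb Z$ with $n>0$ meets $S$, and so $N^*_k=\Pi$. Otherwise some such progression misses $S$. For any normal subgroup $U\ge J$ of finite index, we may then take $N'$ to be $U$ on this progression and $\Pi$ elsewhere. So $N_k^*/J$ is the intersection of the finite-index normal subgroups of $Q$. Now apply Theorem 5(a). $\square$

**Remark.** When $Q$ is finite and non-trivial, Theorem 4, Corollary 6(a) and Selberg's lemma show that $G_L^M(S)$ is linear in characteristic zero exactly when $S$ is periodic. When $Q$ is residually finite, every $G_L^M(S)$ is a direct limit of the residually finite groups $G_L^M(S\cap[-m,m])$, and so is sofic.

The finitely presented group $K_L$ of [6], which keeps only the relators from cycles of length two and three, is $G_L^{\tilde L}(\{0\})$, by the proof of [6, Proposition 2]. It is therefore residually finite exactly when $\pi_1(L)$ is. If $L$ is a projective plane, then $K_L$ is residually finite and its finite subgroups have order at most two, yet it is not virtually torsion-free.

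**Corollary 7.** *There are $2^{\aleph_0}$ residually finite groups of type $FP$ and cohomological dimension two, no two of which have isomorphic profinite completions. There is also a recursively presented, residually finite group of type $FP$ with unsolvable word problem.*

*Proof.* Let $L$ be a flag triangulation of the presentation complex of
$$\Bigl\langle s,t\ \Big|\ s\prod_{i=101}^{200}st^is^{-1}t^{-i},\quad t\prod_{i=101}^{200}ts^it^{-1}s^{-i}\Bigr\rangle .$$
The exponent sums show that $L$ is acyclic and that neither relator is a proper power. A syllable of length more than 100, together with the letter on each side of it, occurs only once in the cyclic relators and their inverses. So pieces have length at most 402, while the relators have length 30301. The presentation satisfies $C'(1/6)$, so $\Pi$ is a non-trivial hyperbolic group and $\tilde L$ is contractible [11]. By theorems of Wise [15] and Agol [1], $\Pi$ is residually finite.

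Let $G(S)=G_L^{\tilde L}(S)$, where $S$ consists of 0 and some powers of 2. Such a set is compact in the 2-adic integers, so it is profinitely closed in $\mathbb Z$. By Corollary 6, $G(S)$ is residually finite.

We recall from [9] why $G(S)$ is of type $FP$. All ascending and descending links in the associated cube complex are acyclic. By the Morse lemma of [2], the level set $Z$ at height $1/2$ is acyclic. It is a 2-complex on which $G(S)$ acts freely and cocompactly. So $G(S)$ is of type $FP$ and has cohomological dimension at most two. The dimension is exactly two, because $G(S)$ contains the non-trivial perfect group $\Pi$.

Enumerate the rationals as $r_1,r_2,\dots$, and for real $x$ put $S_x=\{0\}\cup\{2^j:r_j<x\}$. For $x<x'$, the surjection $G(S_x)\to G(S_{x'})$ has non-trivial kernel, by (1). As $G(S_x)$ is residually finite, the induced surjection of profinite completions also has non-trivial kernel. Finitely generated profinite groups are Hopfian, so the two completions are not isomorphic.

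For the last statement, take $S=\{0\}\cup\{2^j:j\in I\}$, where $I$ is recursively enumerable but not recursive. The presentation in Proposition 2(a) is then recursively enumerable. Fix an essential closed path $(e_1,\dots,e_l)$ in $L$. By (1) and (2), the word $e_1^k\cdots e_l^k$ is trivial in $G(S)$ if and only if $k\in S$. $\square$

**Corollary 8.** *For each $m\ge4$ there are $2^{\aleph_0}$ isomorphism types of residually finite Poincaré duality groups of dimension $m$.*

*Proof.* Let $G=G(S_x)$ and $Z$ be as above. We use Davis's reflection group construction [5]. The finite 2-complex $G\backslash Z$ is homotopy equivalent to a compact $m$-manifold $V$, whose boundary we triangulate as a flag complex. Let $T$ be the preimage of $\partial V$ in the corresponding acyclic covering of $V$, and let $W_T$ be the right-angled Coxeter group on $T$. Then $W_T\rtimes G$ acts properly and cocompactly on an acyclic $m$-manifold. The kernel $D$ of its natural map to the abelianization of $W_{\partial V}$ acts freely. So $D$ is a Poincaré duality group of dimension $m$, and it contains $G$.

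We check that $W_T\rtimes G$ is residually finite. An element outside $W_T$ survives in a finite quotient of $G$. A non-trivial element of $W_T$ is supported on a finite full subcomplex of $T$. Since $G$ is residually finite, this subcomplex embeds as a full subcomplex of $G'\backslash T$ for some normal subgroup $G'$ of finite index. The element then survives in $W_{G'\backslash T}\rtimes G/G'$, which is a finite extension of a finitely generated Coxeter group and so is residually finite.

Each $D$ has only countably many finitely generated subgroups. The groups $G(S_x)$ therefore give $2^{\aleph_0}$ isomorphism types of $D$. $\square$

**Acknowledgements.** The groups $G_L^M(S)$, their cube complexes and their finiteness properties are due to Leary [9], who also combined them with Davis's construction. The necessity of the conditions in Corollary 6, and the idea of reducing to finite coverings and periodic sets, are due to Leary and Vankov [10]. The use of retractions to match finite quotients across a splitting goes back to Boler and Evans [3], and appears for graph products in [8]. The proof of (3) is in the spirit of Minasyan's use of commuting retractions [12].
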